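# An elementary proof of the geometric characterization of flat groups of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgartner, Schlichting and Willis proved that a group of automorphisms of a totally disconnected locally compact group is virtually flat if it has a proper, coarsely connected orbit of polynomial growth in the space of compact open subgroups. Their proof combines theorems of Losert, Gromov and Shalom–Willis with Willis's structure theory of flat groups. We give a short proof that quotes only textbook facts. The main new step obtains flatness from a divisibility property of the scale and Dirichlet's approximation theorem.

## 1. Introduction

Let $G$ be a totally disconnected locally compact group. Give the set $\mathcal B(G)$ of its compact open subgroups the metric
$$d(U,V)=\log\bigl([U:U\cap V]\,[V:U\cap V]\bigr).$$
For a bicontinuous automorphism $\alpha$ of $G$, put
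$$m(\alpha,U)=[\alpha U:\alpha U\cap U]=[U:U\cap\alpha^{-1}U],\qquad s(\alpha)=\min_{U\in\mathcal B(G)}m(\alpha,U).$$
The integer $s(\alpha)$ is the *scale* of $\alpha$, and $U$ is *minimizing* for $\alpha$ if it attains the minimum. We also put $\tau(\alpha)=\log\bigl(s(\alpha)s(\alpha^{-1})\bigr)$. Both $s$ and $\tau$ are invariant under conjugation in $\operatorname{Aut}(G)$.

A group $H\le\operatorname{Aut}(G)$ is *flat* if one subgroup is minimizing for all its elements. Its *rank* is the rank of the free abelian group $H/H(1)$, where $H(1)=\{\alpha\in H:\tau(\alpha)=0\}$.

Fix $O\in\mathcal B(G)$ and let
$$v_H(R)=\#\{V\in H.O: d(O,V)\le R\}\qquad(R\ge1).$$
Nonzero distances are at least $\log2$, so the orbit $H.O$ is proper exactly when $v_H$ takes finite values. The orbit is *coarsely connected* if, for some $R$, any two of its points are joined by a finite chain in it with steps of length at most $R$. We write $\lesssim$ and $\asymp$ for inequality and equality up to positive constant factors.

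**Theorem** (Baumgartner–Schlichting–Willis [2]). *Let $H\le\operatorname{Aut}(G)$. Suppose that $H.O$ is proper and coarsely connected, and that $v_H(R)\lesssim R^n$ but $v_H(R)\not\lesssim R^{n-1}$ for some integer $n\geq 0$. Then $H$ has a subgroup of finite index that is flat of rank $n$.*

This is the strong form of the main theorem of [2]. The other form assumes that $\mathcal B(G)$ is proper and that $H.O$ is quasi-isometric to $\mathbb R^n$. That is a special case: the orbit is then coarsely connected, and its balls of a given radius all have the same finite size, so the quasi-isometry gives $v_H(R)\asymp R^n$.

### The previous proof

The proof in [2] passes to a locally compact completion of $H$ and then applies four results.

1. Losert's structure theorem for locally compact groups of polynomial growth [7] gives a discrete quotient with compact kernel.
2. Gromov's theorem [5] shows that this quotient is virtually nilpotent.
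3. The theorem of Shalom and Willis [12, §4] shows that bounded-by-(finitely generated nilpotent) groups are flat.
4. Willis's theory of eigenfactors and roots [17], which also underlies step 3, determines the rank.

Steps 1 and 2 can be replaced by Trofimov's theorem [14], whose proof uses Gromov's. Gromov's theorem now has shorter proofs [6, 10, 11], and Willis has given a new account of the structure of flat groups [18]. I know of no earlier proof of the Theorem that avoids this chain of results.

### What is new

The proof below uses none of these four results. There are three simplifications.

* **Flatness without eigenfactors or roots (§3).** For commuting automorphisms, $s(\alpha\beta)$ divides $s(\alpha)s(\beta)$. So the triangle inequality for $\log s$ is either an equality or strict by at least $\log 2$. Dirichlet's theorem then gives a finite set whose common minimizing subgroups are minimizing for the whole group.
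* **Shorter constructions of tidy subgroups (Lemmas 3 and 5).** Existence follows from an index count. For several automorphisms we first arrange a condition that visibly survives intersections and joins.
* **Induction on the orbit itself (§5).** Conjugation invariance of the scale makes each extension in the induction virtually abelian modulo a bounded subgroup. No locally compact completion, no flatness theorem for nilpotent groups and no growth theory of solvable groups is needed.

One step from the proofs of Gromov's theorem remains: finding a homomorphism from a finite index subgroup onto $\mathbb Z$. Section 4 proves it in full, directly for transitive graphs, by condensing known ideas.

Apart from elementary group theory and topology, we use the spectral theorem, Dirichlet's approximation theorem, and the fact that an infinite finitely generated nilpotent group maps onto $\mathbb Z$.

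## 2. One automorphism

In §§2–3 we assume that $N\trianglelefteq H\le\operatorname{Aut}(G)$, that $H/N$ is abelian, and that the set $\mathcal B_N$ of $N$-invariant compact open subgroups is nonempty. Then $H/N$ acts on $\mathcal B_N$. Unless stated otherwise, $U,V,W$ denote members of $\mathcal B_N$.

The lemmas of this section are $N$-invariant versions of results of Willis [15, 16] and Möller [9]. Apart from the index count in Lemma 3, the proofs adapt Willis's arguments.

For arbitrary compact open subgroups we have $[U:U\cap W]\le[U:U\cap V][V:V\cap W]$. Hence, on all of $\mathcal B(G)$,
$$m(\alpha\beta,U)\le m(\alpha,U)\,m(\beta,U),\qquad m(\alpha,U)\le e^{d(U,W)}m(\alpha,W).\tag{1}$$

If $K\le G$ is relatively compact and $N$-invariant, put
$$K*U=K\cdot\bigcap_{k\in K}kUk^{-1}.$$
The intersection has finitely many distinct terms and is normalized by $K$. So $K*U$ is a member of $\mathcal B_N$ containing $K$.

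Fix $\alpha\in H$. For $I\subseteq\mathbb Z$ put
$$U_I=\{x\in G:\alpha^ix\in U\text{ for all }i\in I\},$$
with the abbreviations $U_i$, $U_{\le i}$ and $U_{\ge i}$. Thus $\alpha U_I=U_{I-1}$. Define two subgroups of $G$:
$$\begin{aligned}
M=M_\alpha&=\{x:\text{the }N\langle\alpha\rangle\text{-orbit of }x\text{ is relatively compact}\},\\
L=L(U)&=\{x:x\in U_i\text{ for all but finitely many }i\}.
\end{aligned}$$
Then $U_{\mathbb Z}\le L\le M$, and $L$ is invariant under $N\langle\alpha\rangle$. The group $M$ is $H$-invariant because $N\langle\alpha\rangle\trianglelefteq H$. Call $U$

* *split* if $U=U_{\le0}U_{\ge0}$;
* *steady* if $U\cap M$ is $\alpha$-invariant, or equivalently $U\cap M=U_{\mathbb Z}$;
* *tidy* if it is both split and steady.

**Lemma 1.** *The indices $m_k=[U_{[0,k]}:U_{[0,k+1]}]=m(\alpha,U_{[0,k]})$, $k\ge0$, are nonincreasing, and $U$ is split if and only if they are constant. In particular, $U_{[0,k]}$ is split for large $k$.*

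*Proof.* Applying $\alpha^k$ gives $m_k=[U_{[-k,0]}:U_{[-k,0]}\cap U_1]$, which is nonincreasing. By compactness, $U$ is split if and only if $U=U_{[-k,0]}U_{[0,k]}$ for all $k$. The left side consists of $m_0\cdots m_{k-1}$ cosets of $U_{[0,k]}$. The right side consists of $[U_{[-k,0]}:U_{[-k,k]}]=m_k\cdots m_{2k-1}$ such cosets. These numbers agree for all $k$ exactly when the sequence is constant. Finally, the sequence belonging to $U_{[0,k]}$ is $m_k,m_{k+1},\dots$. ∎

**Lemma 2.** *A split subgroup $U$ is tidy if and only if $L=U_{\mathbb Z}$. In that case $U$ is minimizing for $\alpha$, and $s(\alpha^k)=s(\alpha)^k$ for $k\ge1$.*

*Proof.* If $U$ is steady, every element of $L$ has an $\alpha$-translate in $U\cap M=U_{\mathbb Z}$, so $L=U_{\mathbb Z}$.

Conversely, suppose that $L=U_{\mathbb Z}$. We claim that
$$U_i\cap U_j=U_{[i,j]}\qquad(i\le j).\tag{2}$$
Write $x\in U_i\cap U_j$ as $x=ab$ with $a\in U_{\le i}$ and $b\in U_{\ge i}$. Then $a\in U_j$, so $a=cl$ with $c\in U_{\le j}$ and $l\in U_{\ge j}$. Since also $l=c^{-1}a\in U_{\le i}$, we have $l\in L=U_{\mathbb Z}$. Hence $x=clb\in U_{[i,j]}$, proving (2).

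Now let $x\in U\cap M$, and write $x=ab$ with $a\in U_{\le0}$ and $b\in U_{\ge0}$. The forward orbit of $a=xb^{-1}$ is relatively compact. If $a\notin U_{\mathbb Z}$, this orbit contains an element $y\in U_{\le-1}\setminus U$. For $0\le i<j$, the element $(\alpha^iy)^{-1}\alpha^jy$ lies in $U_{-j-1}\setminus U_{-j}$, so by (2) it is not in $U$. The forward orbit of $y$ therefore meets infinitely many cosets of $U$, a contradiction. Thus $a\in U_{\mathbb Z}$ and $x\in U_{\ge0}$. Replacing $\alpha$ by $\alpha^{-1}$ gives $x\in U_{\le0}$. So $U$ is steady.

By (2) and Lemma 1, $m(\alpha^k,U)=[U:U_{[0,k]}]=m(\alpha,U)^k$. For any $W\in\mathcal B(G)$, (1) now gives
$$m(\alpha,U)^k\le e^{d(U,W)}m(\alpha,W)^k.$$
Letting $k\to\infty$ shows that $U$ is minimizing for $\alpha$. The same argument applies to each positive power of $\alpha$, which gives the last assertion. ∎

**Lemma 3.** *There is a tidy subgroup in $\mathcal B_N$.*

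*Proof.* Choose $U\in\mathcal B_N$ with $m=m(\alpha,U)$ least. All the indices in Lemma 1 equal $m$, so $U$ is split. Put $L_0=L\cap U_{\le0}$. Then $L$ is the increasing union of the groups $\alpha^kL_0$, $k\ge0$.

First we show that $L$ is relatively compact. The group $L_0=\alpha L_0\cap U$ has finite index in $\alpha L_0\le\alpha U$. So $\alpha L_0=TL_0$ for a finite set $T\subseteq L$, and
$$\alpha^{k+1}L_0=\alpha^k(T)\cdots\alpha(T)\,T\,L_0.$$
Choose $p\geq 0$ with $\alpha^k(T)\subseteq U$ for all $k>p$. Then $L$ lies in the compact set $U\alpha^p(T)\cdots\alpha(T)TU$.

Let $V=L*U$. Since $V$ is open and contains $U_{\mathbb Z}$, it contains $W=U_{[-q,q]}$ for some $q$. We have $[W:W_{[0,k]}]=m^k$, while minimality of $m$ gives $[V:V_{[0,k]}]\ge m^k$. As $L\le V_{[0,k]}$,
$$[L:L\cap U_{[0,k]}]\le[V_{[0,k]}:W_{[0,k]}]\le[V:W].$$
Apply $\alpha^k$ and let $k\to\infty$ to see that $[L:L_0]$ is finite. The larger group $\alpha L_0$ has the same index in $L$, so $\alpha L_0=L_0$. Hence $L=L_0\le U$, and so $L=U_{\mathbb Z}$. Apply Lemma 2. ∎

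**Lemma 4.** *If $U$ and $V$ are tidy, so is $W=U\cap V$.*

*Proof.* Clearly $W$ is steady. Write $x\in W$ as $x=u_-u_+=v_-v_+$, where $u_-\in U_{\le0}$, $u_+\in U_{\ge0}$, $v_-\in V_{\le0}$ and $v_+\in V_{\ge0}$. Put
$$y=v_-^{-1}u_-=v_+u_+^{-1}.$$
Every $\alpha^ky$, $k\in\mathbb Z$, lies in the compact $N$-invariant set $VU$, so $y\in M$.

For large $k$, the compact group $V_{\ge-k}$ lies in the open neighbourhood $V_{\mathbb Z}U$ of $V_{\mathbb Z}$. Since $\alpha^ky\in V_{\ge -k}U$, we get
$$\alpha^ky\in V_{\mathbb Z}U\cap M=V_{\mathbb Z}(U\cap M)=V_{\mathbb Z}U_{\mathbb Z}.$$
Hence $y=vu$ with $v\in V_{\mathbb Z}$ and $u\in U_{\mathbb Z}$. Now $x$ is the product of $u_-u^{-1}=v_-v\in W_{\le0}$ and $uu_+=v^{-1}v_+\in W_{\ge0}$. ∎

## 3. Flatness by Dirichlet approximation

For $\beta\in H$ we have $\beta(U_I)=(\beta U)_I$ and $\beta M_\alpha=M_\alpha$. So the $\alpha$-steady members of $\mathcal B_N$ are closed under finite intersections and under the action of $H$. By Lemma 4, the same holds for the $\alpha$-tidy members.

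For $N=1$, the next lemma is due to Willis [17, §3], as is the idea of adjoining a canonical compact subgroup.

**Lemma 5.** *Every finite set $S\subseteq H$ has a common tidy subgroup in $\mathcal B_N$.*

*Proof.* We first find a common steady subgroup, by induction on $|S|$. Let $\alpha\in S$, and let $U$ be steady for every $\beta\in S\setminus\{\alpha\}$.

Let $K$ be the intersection of all $\alpha$-steady subgroups; these exist by Lemma 3. Then $K$ is compact and $H$-invariant, so it lies in every $M_\beta$. For $V=K*U$ we therefore have
$$V\cap M_\beta=K\cdot\bigcap_{k\in K}k(U\cap M_\beta)k^{-1}.$$
This group is $\beta$-invariant for $\beta\in S\setminus\{\alpha\}$, so $V$ is steady for those $\beta$.

By compactness, $V$ contains an $\alpha$-steady subgroup $W$. With subscripts referring to $\alpha$, we have $W\cap M_\alpha=W_{\mathbb Z}\le V_{\mathbb Z}$, so $V_{\mathbb Z}$ has finite index in $V\cap M_\alpha$. The decreasing groups $V_{[-k,k]}\cap M_\alpha$ thus equal their intersection $V_{\mathbb Z}$ for large $k$. For such $k$, the subgroup $V_{[-k,k]}$ is steady for all of $S$.

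Now start with a common steady subgroup $U$. For each $\alpha\in S$ in turn, replace $U$ by an $\alpha$-split subgroup $U_{[0,k]}$, using Lemma 1. This is a finite intersection of $H$-translates of $U$, so all steadiness and all tidiness already obtained are preserved. ∎

**Lemma 6.** *For $\alpha,\beta\in H$, the integer $s(\alpha\beta)$ divides $s(\alpha)s(\beta)$.*

*Proof.* Take $U$ tidy for $\alpha$, $\beta$ and $\alpha\beta$. Then $W=U\cap\alpha^{-1}U$ is tidy for $\beta$, so $W\cap\beta^{-1}W$ has index $s(\alpha)s(\beta)$ in $U$. It is contained in $U\cap(\alpha\beta)^{-1}U$, which has index $s(\alpha\beta)$. ∎

**Proposition 7.** *Suppose that $H/N\cong\mathbb Z^r$. Then some $V\in\mathcal B_N$ is minimizing for every element of $H$. If moreover $H(1)=N$, then $\tau$ induces a norm on $\mathbb R^r$.*

*Proof.* By Lemmas 2 and 3, $s(\alpha)$ is the minimum of $m(\alpha,\cdot)$ on $\mathcal B_N$, so it depends only on $\alpha N$. Regard $\sigma=\log s$ as a function on $\mathbb Z^r$. It is subadditive by Lemma 6, and $\sigma(ka)=k\sigma(a)$ for $k\ge0$ by Lemma 2. It therefore extends, through $\mathbb Q^r$, to a subadditive, positively homogeneous function on $\mathbb R^r$. This function is $C$-Lipschitz for the maximum norm $\|\cdot\|$, for some $C$.

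Fix an integer $Q\ge2$ with $2C/Q<\log2$. Dirichlet's theorem says that for each $x\in\mathbb R^r$ there are an integer $q$ and a point $b\in\mathbb Z^r$ with
$$1\le q\le Q^r,\qquad\|b-qx\|\le1/Q.\tag{3}$$
By Lemma 5, choose $V\in\mathcal B_N$ minimizing for all $a\in\mathbb Z^r$ with $\|a\|\le Q^r$. We show by induction on $\|a\|$ that $V$ is minimizing for every $a$.

Let $R=\|a\|>Q^r$, and apply (3) to $x=a/R$. Since norms of lattice points are integers, $\|b\|\le q<R$ and $\|a-b\|\le R-q<R$. Moreover,
$$\sigma(b)+\sigma(a-b)\le q\sigma(x)+(R-q)\sigma(x)+2C/Q<\sigma(a)+\log2.$$
So the positive integer $s(b)s(a-b)/s(a)$ of Lemma 6 equals $1$. By (1) and induction,
$$m(a,V)\le m(b,V)\,m(a-b,V)=s(b)s(a-b)=s(a).$$

Finally, $\tau(x)=\sigma(x)+\sigma(-x)$ is a seminorm. If $H(1)=N$, it is at least $\log2$ at every nonzero lattice point. For $\|x\|=1$, the point $b$ in (3) is nonzero, so $q\tau(x)\ge\tau(b)-2C/Q>0$. ∎

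## 4. A homomorphism onto $\mathbb Z$

This section follows Kleiner's strategy [6]. Step 1 adapts the spectral proof of the Mok–Korevaar–Schoen theorem in [10]; see [1] for general transitive graphs. Step 2 combines the entropy inequality of [3, 4, 10] with Grothendieck's classical dimension count for subspaces of $L^\infty$. Step 3 is a version of Shalom's commutator argument [11, 13].

**Proposition 8.** *Let a group $H$ act vertex-transitively on an infinite, connected, locally finite graph $X$ of polynomial growth, and let $o$ be a vertex. Then some normal subgroup $H_1$ of finite index has a homomorphism onto $\mathbb Z$ that vanishes on the stabilizer of $o$ in $H_1$.*

*Proof.* Let $D$ be the degree and $B_k$ the ball of radius $k$ about $o$, with $|B_k|\lesssim k^n$. Put
$$Pu(x)=\frac1D\sum_{y\sim x}u(y),\qquad\operatorname{Lip}(u)=\sup_{x\sim y}|u(x)-u(y)|.$$
Call $u:X\to\mathbb R$ *harmonic* if $Pu=u$. Let $\mathcal L$ be the space of harmonic functions with $\operatorname{Lip}(u)<\infty$.

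**Step 1: $\mathcal L$ contains a nonconstant function.**

The operator $\Delta=1-P$ on $\ell^2(X)$ satisfies $\langle\Delta f,f\rangle=D^{-1}\sum|f(x)-f(y)|^2$, summed over edges $\{x,y\}$. So it is positive and injective. Its spectrum contains $0$, because
$$\langle\Delta 1_{B_k},1_{B_k}\rangle\le|B_{k+1}|-|B_k|\quad\text{and}\quad\liminf_k|B_{k+1}|/|B_k|=1.$$
Hence, for $\varepsilon>0$, its spectral projection $\Pi$ for $[0,\varepsilon]$ is nonzero. This projection commutes with $H$.

Put $b_x=\Pi\delta_x$. The number $e=\langle\Delta b_x,b_x\rangle$ is positive and independent of $x$. Since $D^{-1}\sum_{y\sim x}b_y=Pb_x$, we have
$$\frac1D\sum_{y\sim x}\|b_y-b_x\|^2=2e,\qquad\Bigl\|b_x-\frac1D\sum_{y\sim x}b_y\Bigr\|^2=\|\Delta b_x\|^2\le\varepsilon e.$$
Choose $y\sim o$ maximizing $\ell=\|b_y-b_o\|$, and let $u(x)=\ell^{-2}\langle b_x-b_o,\,b_y-b_o\rangle$. Then
$$u(o)=0,\qquad u(y)=1,\qquad \operatorname{Lip}(u)\le1,\qquad |u-Pu|\le\sqrt\varepsilon.$$
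Take a pointwise limit along a sequence $\varepsilon\to0$ on which $y$ is constant.

**Step 2: bounded harmonic functions are constant, and $\dim\mathcal L<\infty$.**

Let $p_k(x,z)$ be the matrix of $P^k$. The entropy $h_k=-\sum_zp_k(x,z)\log p_k(x,z)$ is independent of $x$ and at most $\log|B_k|$. So there is an infinite set $J$ of positive integers on which $k(h_k-h_{k-1})$ is bounded above.

Fix $x$. For $y\sim x$, put $t_y(z)=p_{k-1}(y,z)/p_k(x,z)\in[0,D]$ on the support of $p_k(x,\cdot)$. Taylor's formula gives $t\log t\ge t-1+(t-1)^2/(2D)$ on $[0,D]$. Hence
$$h_k-h_{k-1}=\frac1D\sum_{y\sim x}\sum_zp_k(x,z)\,t_y(z)\log t_y(z)\ge\frac1{2D^2}\sum_{y\sim x}\sum_zp_k(x,z)(t_y(z)-1)^2.$$
For harmonic $u$ we have $u(y)-u(x)=\sum_zp_k(x,z)(t_y(z)-1)u(z)$. By Cauchy–Schwarz, there is a constant $C$, depending only on $X$, such that
$$|u(y)-u(x)|^2\le\frac Ck\,P^k(u^2)(x)\qquad(x\sim y,\ k\in J).\tag{4}$$
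In particular, bounded harmonic functions are constant.

For $u,v\in\mathcal L$, the function $E(u,v)=P(uv)-uv$ is bounded, since
$$E(u,v)(x)=\frac1D\sum_{y\sim x}(u(y)-u(x))(v(y)-v(x)).$$
Taking pointwise limits along a fixed nonprincipal ultrafilter on $J$, define
$$q(u,v)=\lim\frac1kP^k(uv)=\lim\frac1k\sum_{j=0}^{k-1}P^jE(u,v).$$
This function is bounded and harmonic, hence constant. So $q$ is a symmetric bilinear form on $\mathcal L/\mathbb R$. By (4), $\operatorname{Lip}(u)^2\le Cq(u,u)$, so it is an inner product.

Let $u_1,\dots,u_l$ be orthonormal. Fix $x\sim y$ and put $a_i=u_i(y)-u_i(x)$. The last inequality, applied to $\sum a_iu_i$, gives $\sum a_i^2\le C$. Thus $\sum_iE(u_i,u_i)\le C$ everywhere, and $l=\sum_iq(u_i,u_i)\le C$.

**Step 3: the image $\Gamma$ of $H$ in $\mathrm{GL}(\mathcal L)$ is infinite and virtually nilpotent.**

By Steps 1 and 2, $\mathcal L$ contains an unbounded function. Its translates take infinitely many values at $o$, so $\Gamma$ is infinite. Since $\dim\mathcal L<\infty$, restriction to some $B_k$ is injective on $\mathcal L$, so the stabilizer of $o$ has finite image in $\Gamma$. The image of $\{g:go\in B_1\}$ is therefore a finite generating set of $\Gamma$, and the word balls of radius $k$ have size $\lesssim|B_k|\lesssim k^n$.

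Put $\lambda=2^{n+1}$ and $\varepsilon=1/(200\lambda)$. The group $\Gamma$ acts isometrically on $(\mathcal L/\mathbb R,\operatorname{Lip})$. Let $\Gamma_1$ be generated by the elements whose action there has operator distance less than $\varepsilon$ from the identity. This subgroup is normal. It has finite index because the linear isometry group is compact. So it is generated by a finite set $S$ of those elements.

Give $\mathcal L$ the norm $\operatorname{Lip}(u)+\eta|u(o)|$, and write $|g|=\|g-1\|$ in the resulting operator norm. For small $\eta>0$ we have $|g|<\varepsilon$ for all $g\in S$. We use the inequalities
$$1+|gh|\le(1+|g|)(1+|h|),\qquad|[g,h]|\le8|g||h|\quad\text{if }|g|,|h|\le\tfrac12.$$
The second follows from $[g,h]-1=\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)g^{-1}h^{-1}$.

Suppose that $\Gamma_1$ is not nilpotent. Then for every $k$ there are nontrivial elements $c_1,\dots,c_k$ with $c_1\in S$ and $c_{j+1}=[g_j,c_j]$, where $g_j\in S$. They satisfy $|c_{j+1}|\le8\varepsilon|c_j|$. We claim that the products
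$$c_1^{i_1}\cdots c_k^{i_k}\qquad(0\le i_j<\lambda)$$
are distinct.

A coincidence would give $c_j^iw=w'$ with $0<i<\lambda$, where $w,w'$ are products of the same form in $c_{j+1},\dots,c_k$. We have
$$|w|,|w'|\le\exp\Bigl(\lambda\sum_{l>j}|c_l|\Bigr)-1\le|c_j|/10,$$
so $|c_j^i|\le\|w'-w\|\,\|w^{-1}\|\le\frac25|c_j|$. On the other hand,
$$c_j^i-1=i(c_j-1)+(c_j-1)\sum_{l=0}^{i-1}(c_j^l-1),$$
and $|c_j^l|\le \exp(\lambda\varepsilon)-1<\frac12$ for $l<i$. So $|c_j^i|\ge\frac12|c_j|$. This proves the claim.

These $2^{(n+1)k}$ products have $S$-length at most $\lambda2^{k+2}$, which contradicts the growth bound for large $k$. So $\Gamma_1$ is nilpotent.

Being infinite, finitely generated and nilpotent, $\Gamma_1$ maps onto $\mathbb Z$. Let $H_1$ be its preimage in $H$. The stabilizer of $o$ in $H_1$ has finite, hence trivial, image in $\mathbb Z$. ∎

## 5. Proof of the Theorem

Call a set of automorphisms *bounded* if $g\mapsto d(O,gO)$ is bounded on it. Products, inverses and finite unions of bounded sets are bounded. So is the conjugate of a bounded set by a fixed automorphism. An orbit $H.O$ is coarsely connected if and only if $H$ is generated by a bounded set: the steps of a chain $(g_iO)$ correspond to the generators $g_i^{-1}g_{i+1}$.

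Call $H\le\operatorname{Aut}(G)$ *tame* if it has a bounded normal subgroup whose quotient is finitely generated and virtually abelian.

**Lemma 9.** *Suppose that $H$ is tame and $H.O$ is proper. Then $H$ has a largest bounded normal subgroup $N$, and $H/N$ has a characteristic subgroup $A\cong\mathbb Z^r$ of finite index. The preimage $H_0$ of $A$ is flat, $H_0(1)=N$, and $\tau$ induces a norm on $A\otimes\mathbb R$.*

*Proof.* Finitely generated virtually abelian groups satisfy the ascending chain condition on subgroups. So the given bounded normal subgroup lies in a maximal one, $N$. This is the largest one, because a product of two bounded normal subgroups is bounded. To obtain $A$, take a free abelian subgroup of finite index in $H/N$, and intersect the finitely many subgroups of that index.

The orbit $N.O$ is finite, so the intersection of its members belongs to $\mathcal B_N$. By Proposition 7, some $V\in\mathcal B_N$ is minimizing for $H_0$. Thus
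$$d(V,gV)=\tau(g)\qquad(g\in H_0).\tag{5}$$
So $H_0(1)$ is the stabilizer of $V$ in $H_0$, a bounded subgroup containing $N$. It is normal in $H$ by conjugation invariance of $\tau$, so it equals $N$. The last part of Proposition 7 now applies. ∎

**Proposition 10.** *If $H.O$ is coarsely connected and $v_H(R)\lesssim R^n$, then $H$ is tame.*

*Proof.* We use induction on $n$. If $H.O$ is finite, then $H$ is bounded. This covers the case $n=0$.

Otherwise, join points of $H.O$ within a sufficiently large fixed distance. This gives a graph as in Proposition 8, with $o=O$. We obtain $H_1\trianglelefteq H$ of finite index and a surjection $\chi:H_1\to\mathbb Z$ such that $\chi(g)$ depends only on $gO$. Let $K=\ker\chi$, and choose $t$ with $\chi(t)=1$.

*The orbit $K.O$ has smaller growth.* The sets $t^iK.O$ are disjoint. Using those with $0\le i\le R$ gives
$$R\,v_K(R)\le v_H\bigl((1+d(O,tO))R\bigr),$$
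so $v_K(R)\lesssim R^{n-1}$.

*The orbit $K.O$ is coarsely connected.* This is Milnor's argument [8]. Since $H_1$ has finite index, $H.O$ lies in a bounded neighbourhood of $H_1.O$, which is therefore coarsely connected. By properness, $\chi$ is bounded on bounded sets. So for large $R$ the set
$$B=\{gt^{-\chi(g)}:g\in H_1,\ d(O,gO)\le R\}\subseteq K$$
is bounded, contains the stabilizer of $O$ in $H_1$, and together with $t$ generates $H_1$. Put $K_j=\langle t^iBt^{-i}:|i|\le j\rangle$.

Suppose that $K_j\ne K_{j-1}$ for all $j\ge1$, and choose $a_j\in t^{\pm j}Bt^{\mp j}$ outside $K_{j-1}$. Since $K_0$ contains the stabilizer of $O$ in $H_1$, the $2^k$ points
$$a_k^{e_k}\cdots a_1^{e_1}O\qquad(e_j\in\{0,1\})$$
are distinct. Their distances from $O$ are $\lesssim k^2$, contradicting polynomial growth. Hence $K_j=K_{j-1}$ for some $j$. This group is normalized by $t$, so it equals $K$. Thus $K$ is generated by a bounded set.

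*Conclusion.* By induction, $K$ is tame. Take $N$ and $A\le K/N$ from Lemma 9 applied to $K$. Conjugation by $t$ preserves $N$, the lattice $A$ and the norm $\tau$. An automorphism of a lattice that preserves a norm has finite order, so some $t^p$ with $p\ge1$ centralizes $A$. Then $A\times\langle t^p\rangle$ has finite index in $H_1/N$, and $H_1$ is tame. The largest bounded normal subgroup of $H_1$ is normal in $H$, so $H$ is tame too. ∎

*Proof of the Theorem.* By Proposition 10 and Lemma 9, $H$ has a flat subgroup $H_0$ of finite index, with $H_0(1)=N$ bounded and $H_0/N\cong\mathbb Z^r$. It remains to show that $r=n$.

By (5),
$$|d(O,gO)-\tau(g)|\le2d(O,V)\qquad(g\in H_0).$$
If $g\in H_0$ fixes $O$, applying this to its powers gives $\tau(g)=0$, so $g\in N$. Hence $gO\mapsto gN$ is a well-defined surjection $H_0.O\to\mathbb Z^r$, and all its fibres have the finite size $|N.O|$. Since $\tau$ is a norm, $v_{H_0}(R)\asymp R^r$.

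The orbit $H.O$ is a finite union of translates of $H_0.O$, so also $v_H(R)\asymp R^r$. The growth hypothesis gives $r=n$. ∎
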